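\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eq}{{\rm eq}}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\begin{center}
{\Large\bf A QUANTITATIVE $H$ THEOREM FOR THE\\[1mm] ENTROPIC LATTICE BOLTZMANN METHOD}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\tableofcontents

\section{The entropic lattice Boltzmann method}

\subsection{The problem of relaxation}

The {\it entropic lattice Boltzmann method} is a fully discrete nonlinear kinetic scheme whose collision step never increases a discrete $H$ function. It was developed in \cite{KGSB,KFO,BYCW,AKO}, received a diffusive boundary condition in \cite{AK}, and is the main construction presented by Gorban and Karlin in \cite[Section 8]{GK}. There, nonlinear stability means that $H$ is monotone. Monotonicity does not say whether the populations reach equilibrium, or how fast.

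We answer both questions for the athermal scheme with diffusive walls at rest. Every nonnegative solution converges exponentially to the uniform state. In a cube or a smooth domain of $L$ lattice spacings, with lattice viscosity $\nu$, the rate is at least of order $\nu/L^2$, apart from a logarithm during a transient. This order is optimal. The data may be large, may contain vacuum, and may be concentrated at a single node.

The earlier results known to us are of three kinds.

1. {\it Lattice Boltzmann schemes.} Junk and Yong proved weighted $L^2$ stability of linearized schemes \cite{JY}, and Junk and Yang proved convergence to smooth flows \cite{JYa}. Zhao recently obtained mesh-uniform power bounds for linear vector schemes \cite{Zhao}. These results do not concern the relaxation of arbitrary data.

2. {\it Continuous kinetic equations.} Arkeryd and Nouri proved convergence without a rate for the Boltzmann equation with diffuse reflection \cite{AN}. The rates of Desvillettes and Villani \cite{DV} assume uniform smoothness and positivity. Lee \cite{Lee} removed the smoothness assumption for the Boltzmann and BGK equations on the torus, but assumes pointwise upper and lower bounds, or a density bound for BGK. Toshpulatov proved exponential convergence for a class of discrete velocity equations in continuous space and time \cite{Tosh}.

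3. {\it Discrete hypocoercivity.} Decay rates are known for finite volume schemes for linear equations \cite{BHR}. They are also known for a nonlinear reaction model whose implicit scheme propagates two-sided pointwise bounds \cite{BLR}.

With over-relaxation no such pointwise bounds are available uniformly in the mesh, and we use none. As in \cite{Lee,DHHM}, we collect the entropy production over a finite time window and follow the free flight. As in Cheeger's inequality \cite{Ch}, we reduce a quadratic estimate to one for level sets. The new step is a combinatorial inequality for the level sets of the local equilibria along the particle paths.

\subsection{Lattice, walls and free flight}

Let $V\subset\Z^D$, $D\ge2$, be a set of $q$ velocities with $V=-V$, which contains $0$ and the unit vectors $e_\alpha$. The weights satisfy $w_c=w_{-c}>0$ and $\sum_cw_c=1$. The standard lattices D2Q9, D3Q15, D3Q19 and D3Q27 are examples. Constants $C,c_0>0$ depend only on $V$ and $w$ unless stated otherwise, and may change from line to line.

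Let $\Omega\subset\Z^D$ be a finite set of {\it fluid nodes}. A point $z\notin\Omega$ is a {\it wall node} if $z-c\in\Omega$ for some $c\in V$. Populations $f_s\ge0$ are stored in {\it slots} $s$:

(i) a fluid node $x$ has the slots $(x,c)$, $c\in V$;

(ii) a wall node $z$ has the slots $(z,c)$ with $z-c\in\Omega$, and it may also be given a {\it rest slot} $(z,0)$.

\noindent A slot with velocity $c$ has the weight $w_s=w_c$. One time step consists of an update $f\to f^*$ at each node, followed by the free flight
\[
f_{\pi s}(t+1)=f^*_s(t).
\]
Here $\pi(x,c)=(x+c,c)$ at fluid nodes, and $\pi(z,c)=(z-c,-c)$ at wall nodes.

A {\it chord} $\gamma$ of direction $\pm c\ne0$ is a maximal progression $x+c,\dots,x+(N-1)c$ of fluid nodes. Its {\it length} is $N=|\gamma|+1\ge2$, and its {\it ends} are the wall nodes $x$ and $x+Nc$. We number its moving slots by $\Z_{2N}$:
\begin{equation}\label{num}
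j\leftrightarrow(x+jc,c)\quad(1\le j\le N),\qquad
-j\leftrightarrow(x+jc,-c)\quad(0\le j<N).
\end{equation}
Then $\pi$ acts as $j\mapsto j+1$. Thus $\pi$ is a weight-preserving permutation. It fixes the rest slots and has one cycle for each chord. We denote the largest length of a chord by $L$.

\subsection{The $H$ function and its basic properties}

Write $K(f|m)=\sum_s\big(f_s\ln(f_s/m_s)-f_s+m_s\big)$, where the sum runs over one node or over all slots. The total mass is assumed positive. Put $\bar\rho=\sum f_s/\sum w_s$ and
\[
H=K(f|\bar\rho w),\qquad Y=\sum_s\big(\sqrt{f_s}-\sqrt{\bar\rho w_s}\big)^2 .
\]
At fixed mass, $H$ differs by a constant from the function $\sum f\ln(f/w)$ of \cite{GK}. The quantity $Y$ is the squared Hellinger distance to the global equilibrium. We shall use the elementary inequality
\begin{equation}\label{hell}
K(f|m)\ge\sum_s(\sqrt{f_s}-\sqrt{m_s})^2 .
\end{equation}

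The {\it invariants} of a fluid node are its mass and momentum. The only invariant of a wall node is its mass. The {\it local equilibrium} $f^\eq$ minimizes $H$ among the nonnegative populations with the given invariants. It has three properties.

1. {\it Maximal support.} If $f'\ge0$ has the same invariants, then $f'_s=0$ wherever $f^\eq_s=0$. Otherwise a small step from $f^\eq$ towards $f'$ would lower $H$, because $y\ln y$ has slope $-\infty$ at zero.

2. {\it Splitting of the entropy} \cite{Cs}. The first-order condition on the support gives $\sum_s(f'_s-f_s^\eq)\ln(f^\eq_s/\bar\rho w_s)=0$. Hence
\begin{equation}\label{pyth}
K(f'|\bar\rho w)=K(f'|f^\eq)+K(f^\eq|\bar\rho w).
\end{equation}

3. {\it Relations between the amplitudes} $g_s=\sqrt{f^\eq_s/w_s}$. At a wall node all the $g_s$ are equal. At a fluid node,
\begin{equation}\label{geo}
g_{(x,c)}\,g_{(x,-c)}=g_{(x,0)}^2 .
\end{equation}
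Indeed, the exchange $(c)+(-c)\rightleftharpoons2\,(0)$ preserves the invariants. By property 1, the two sides of (\ref{geo}) vanish together. If they are positive, (\ref{geo}) is the first-order condition for this exchange.

\subsection{Collision and boundary condition}

We require only the following of the update, which may vary from node to node and from step to step.

\medskip\noindent
{\bf (C)} {\it At every node, $f^*$ is nonnegative and has the same invariants as $f$, and}
\[
K(f^*|f^\eq)\le(1-\sigma)K(f|f^\eq)\quad\mbox{\it with a fixed }\sigma\in(0,1].
\]

The {\it entropic collision} of \cite{GK} is
\begin{equation}\label{elb}
f^*=f+\alpha\beta(f^\eq-f),\qquad0<\beta<1 .
\end{equation}
For $f\ne f^\eq$, $\alpha\ge1$ is the largest number for which $f+\alpha(f^\eq-f)$ is nonnegative and has $H$ no larger than $f$. This is the nontrivial root of the entropy condition when that root exists, and the positivity limit otherwise.

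Rule (\ref{elb}) satisfies (C) with $\sigma=\min(\beta,1-\beta)$. To see this, let $k(a)=K(f+a(f^\eq-f)|f^\eq)$. This function is convex, $k(1)=0$, and $k(\alpha)\le k(0)$ by (\ref{pyth}). Therefore
\[
k(\alpha\beta)\le(1-\beta)k(0)\ \ \mbox{if }\alpha\beta\le1,\qquad
k(\alpha\beta)\le\frac{\alpha\beta-1}{\alpha-1}\,k(\alpha)\le\beta k(0)\ \ \mbox{if }\alpha\beta>1 .
\]
On the standard lattices the viscosity is $\nu=(1-\beta)/(6\beta)$. In the over-relaxed range $\beta\ge1/2$ we thus have $3\nu\le\sigma\le6\nu$.

The {\it diffusive wall} is the update
\begin{equation}\label{wall}
f^*_s=f^\eq_s=w_s\,\frac{\sum_{s'}f_{s'}}{\sum_{s'}w_{s'}},
\end{equation}
with sums over the slots of the wall node. For a standard lattice and a coordinate wall without rest slots, this is the formula of \cite{AK,GK} with zero wall velocity. It satisfies (C) with $\sigma=1$. By convexity, a mixture of (\ref{wall}) and bounce-back ($f^*=f$) with accommodation coefficient $a>0$ satisfies (C) with $\sigma=a$.

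A rest slot only delays a part of the emission. In a steady state its contribution cancels from (\ref{wall}).

Let $E(t)=K(f(t)|f^\eq(t))$, summed over all nodes. Free flight preserves $H$, so (\ref{pyth}) and (C) give the known $H$ theorem in the form
\begin{equation}\label{Hth}
H(t)-H(t+1)\ge\sigma E(t).
\end{equation}
The right side vanishes for every field of local equilibria. Hence (\ref{Hth}) alone gives no rate.

\section{The quantitative $H$ theorem}

The geometry enters through one condition and one constant. Call a wall node {\it mixing} if it has a rest slot, or if it is an end of two chords of different lengths.

\medskip\noindent
{\bf (W)} {\it Every chord has a mixing end.}

\medskip\noindent
The {\it chord constant} $P$ is the least number $P\ge1$ such that, for all $X\subset\Omega$,
\begin{equation}\label{P}
\min(|X|,|\Omega\setminus X|)\le P\sum_\gamma\min(|\gamma\cap X|,|\gamma\setminus X|).
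\end{equation}
If $\Omega$ is connected by lattice links, then $P\le|\Omega|$, because some chord meets both $X$ and its complement whenever both are nonempty. Condition (W) can be arranged in any domain by adding rest slots.

Section \ref{ex} shows that $P\le2$ for boxes, and that $P$ stays bounded under refinement of any smooth domain. It also shows that in a cube, with D2Q9, D3Q19 or D3Q27, rest slots are needed only at edges and corners, where the wall has no normal.

\begin{theorem}\label{main}
Assume (C), (W) and $P<\infty$. For every nonnegative initial state and all $t\ge0$,
\begin{align}
Y(t)&\le\frac{CP^2L}{\sigma}\,\big[H(t)-H(t+4L+1)\big],\label{eep}\\
\sum_{t=0}^\infty Y(t)&\le\frac{CP^2L^2}{\sigma}\,H(0),\label{int}\\
H(t)&\le2H(0)\exp\Big(-\frac{\sigma t}{CP^2L^2\Lambda}\Big),\label{exp}
\end{align}
where $\Lambda=\ln(e+H(0)/\bar\rho)\le C\ln(1+|\Omega|)$. Moreover, there is a time $t_*\le CP^2L^2\Lambda^2/\sigma$ such that
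\begin{equation}\label{late}
H(t_*+t)\le2H(t_*)\exp\Big(-\frac{\sigma t}{CP^2L^2}\Big).
\end{equation}
\end{theorem}

The time scale $L^2/\sigma$ cannot be shortened.

\begin{theorem}\label{sharp}
Use (\ref{elb}) with $1/2\le\beta<1$, and the wall (\ref{wall}). Let $\Omega$ contain a cube with $\ell\ge C$ nodes on a side. Then there is a positive initial state with $H(0)>0$ such that
\[
H(t)\ge\tfrac12H(0),\qquad Y(t)\ge\tfrac14H(0)\qquad\mbox{for }\ 0\le t\le\frac{c_0\ell^2}{1-\beta}.
\]
\end{theorem}

For cubes and smooth domains, (\ref{int}) is therefore optimal in $L$ and $\nu$ simultaneously, and (\ref{exp}) is optimal up to the factor $\Lambda$. In the diffusive scaling, $L$ is of order $1/\delta x$ and $\delta t=\delta x^2$. The rate in (\ref{late}) is then a mesh-independent multiple of $\nu$ in physical time.

\section{Two-colour patterns}

\subsection{World lines}

Fix the window $0\le t\le T=4L$. A {\it world line} is a sequence $(\pi^ts,t)$, $0\le t\le T$. Colour every pair $(s,t)$ black or white. The colouring is {\it admissible} if at each time:

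(a) all slots of a wall node have the same colour;

(b) whenever the slots $(x,c)$ and $(x,-c)$ of a fluid node have the same colour, $(x,0)$ has that colour too.

\noindent A world line is {\it broken} if it takes both colours. Throughout this section the colouring is admissible. We shall show that if few lines are broken, then nearly all lines have one colour.

\subsection{A single chord}

A chord $\gamma$ of length $N$ has $3N-1$ world lines: the $N-1$ rest lines at its nodes, and $2N$ moving lines. Label a moving line by its initial slot $a\in\Z_{2N}$ in (\ref{num}). The even labels and the odd labels form two {\it families}. Each family is identified with $\Z_N$ by writing $a=2i$ or $a=2i+1$.

\begin{lemma}\label{chord}
Let $b$ be the number of broken lines of $\gamma$. For one of the two colours, at most $30(b+1)$ lines of $\gamma$ are not entirely of that colour. If $b=0$ and a family contains both colours, then one of the colours occurs in that family exactly once.
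\end{lemma}

\begin{proof}
Let $1\le j<N$. At the time $t\equiv j-a\pmod{2N}$, $0\le t<2N$, the lines $a$ and $a-2j$ occupy the slots $j$ and $-j$. These are opposite slots of the node $x+jc$. By (b) we obtain the following rule.

\smallskip
$(*)$ {\it If $U\subset\Z_N$ consists of unbroken lines of one family and one colour, and $0\ne j\in U-U$, then the rest line at $x+jc$ takes that colour at some time.}
\smallskip

Choose either family. Let $U$ and $W$ be its unbroken black and white lines, naming the colours so that $|U|\le|W|$.

Suppose first that $|W|>N/2$. Then $W-W=\Z_N$, so every rest line is white at some time. Hence at most $b$ rest lines are ever black. If $U'$ is the set of unbroken black lines of either family, then $(*)$ gives
\[
|U'|-1\le|(U'-U')\setminus\{0\}|\le b.
\]
So at most $b+2(b+1)$ lines are not entirely white.

Suppose now that $|W|\le N/2$. With $b_0=N-|U|-|W|\le b$, we have $N/2-b\le|U|\le N/2$. Put $r_U(j)=|U\cap(U+j)|$, and define $r_W$ likewise. The complement of $U$ meets its translate by $j$ in $N-2|U|+r_U(j)$ points. Deleting $b_0$ points from the complement removes at most $2b_0$ of these. Therefore
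\[
r_W(j)\ge r_U(j)+|W|-|U|-b_0\ge r_U(j)-b .
\]
By $(*)$, if $j\ne0$ and $r_U(j)>b$, the rest line $j$ is broken. This happens for at most $b$ values of $j$, so
\begin{equation}\label{count}
|U|(|U|-1)=\sum_{j\ne0}r_U(j)\le b|U|+bN\le\tfrac32\,bN .
\end{equation}
If $N\ge10(b+1)$, the left side is at least $0.16N^2$ and the right side is less than $0.15N^2$. Hence $N<10(b+1)$, and $\gamma$ has fewer than $30(b+1)$ lines in all.

When $b=0$, both cases give $|U|\le1$. This proves the last assertion.
\end{proof}

\subsection{The wall}

Lemma \ref{chord} allows one exceptional line in a family even when nothing on the chord is broken. Such a line is a solitary beam bouncing between the two ends. Mixing nodes detect it.

\begin{lemma}\label{mix}
Suppose that no line of $\gamma$ is broken, but its lines are not all of one colour. Let $z$ be a mixing end of $\gamma$. Then either $z$ has a broken rest line, or $z$ is an end of a chord that has a broken line.
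\end{lemma}

\begin{proof}
By (a), the node $z$ has a colour $\chi(t)$ at each time. Consider any chord that ends at $z$ and has no broken line, and orient it so that its slot $0$ is at $z$. Then $\chi(t)$ is the colour of its line $-t$. So the even times run periodically through one family, and the odd times through the other.

If each family of $\gamma$ had a single colour, then by $(*)$ every rest line would take the colours of both families. The rest lines are unbroken, so all lines would have one colour, contrary to the assumption. Hence, for some $\epsilon\in\{0,1\}$, the sequence $\chi_i=\chi(2i+\epsilon)$, $0\le i<2L$, is not constant.

If $z$ has a rest slot, its line is therefore broken. Otherwise $z$ is an end of two chords of lengths $N'<N''\le L$. Suppose that neither has a broken line. Then $\chi_i$ has both periods $N'$ and $N''$. By Lemma \ref{chord}, there is $i<N''$ such that the colour $\chi_i$ occurs only at indices congruent to $i$ modulo $N''$. This contradicts $\chi_{i+N'}=\chi_i$.
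\end{proof}

\subsection{The whole domain}

\begin{lemma}\label{iso}
Assume (W), and let $B$ be the total number of broken world lines. For one of the two colours, at most $C_1B$ world lines are not entirely of that colour, where $C_1=450q^3P$.
\end{lemma}

\begin{proof}
For each chord, choose a {\it dominant} colour that minimizes the number $n(\gamma)$ of its lines not entirely of that colour. Let $b(\gamma)$ be the number of its broken lines. A fluid node lies on $p=(q-1)/2$ chords, so $\sum_\gamma b(\gamma)\le pB$.

If $b(\gamma)\ge1$, then $n(\gamma)\le60b(\gamma)$ by Lemma \ref{chord}. If $b(\gamma)=0$ and $n(\gamma)>0$, then $n(\gamma)\le30$. In this case Lemma \ref{mix} shows that $\gamma$ ends at one of at most $B+2pB=qB$ wall nodes. Each wall node is an end of at most $q-1$ chords. Altogether,
\begin{equation}\label{sumn}
\sum_\gamma n(\gamma)\le60pB+30q(q-1)B\le30q^2B .
\end{equation}

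Let $X$ be the set of fluid nodes whose rest slot is black at $t=0$. Then $\min(|\gamma\cap X|,|\gamma\setminus X|)\le n(\gamma)$. After exchanging the colours if necessary, (\ref{P}) and (\ref{sumn}) give $|X|\le30q^2PB$.

A chord with white dominant colour has $n(\gamma)$ lines that are not entirely white. A chord with black dominant colour satisfies $|\gamma|\le|\gamma\cap X|+n(\gamma)$, and it has $3|\gamma|+2\le5|\gamma|$ lines. The number of lines of chords that are not entirely white is thus at most
\[
5\Big(p|X|+\sum_\gamma n(\gamma)\Big)\le150q^3PB .
\]
It remains to count the rest lines at the wall. If such a line is ever black, then by (a) so is a moving line that visits its node. A moving line visits only two wall nodes, so including these rest lines at most triples the bound.
\end{proof}

\section{Entropy production over a crossing time}

We now prove Theorem \ref{main}. It suffices to prove (\ref{eep}) at $t=0$, since the scheme can be restarted at any time. For a world line $\tau$, let $m_\tau$ and $M_\tau$ be the minimum and the maximum of the amplitude $g$ along it.

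\subsection{Level sets of the amplitudes}

For a real $y$, colour $(s,t)$ black if $g_s(t)>y$, and white otherwise. This colouring is admissible by property 3, because a geometric mean lies between its arguments. Put
\[
n_+(y)=\#\{\tau:M_\tau>y\},\qquad n_-(y)=\#\{\tau:m_\tau\le y\}.
\]
Lemma \ref{iso} states that
\begin{equation}\label{level}
\min(n_+(y),n_-(y))\le C_1\,\#\{\tau:m_\tau\le y<M_\tau\}.
\end{equation}

The function $n_+$ is nonincreasing and $n_-$ is nondecreasing. Let $\kappa=\inf\{y:n_+(y)\le n_-(y)\}$. Then $\kappa\ge0$, and the minimum in (\ref{level}) equals $n_+$ for $y>\kappa$ and $n_-$ for $y<\kappa$.

Let $d_\tau$ be the maximum of $|g-\kappa|$ along $\tau$. Multiplying (\ref{level}) by $2|y-\kappa|$ and integrating in $y$, we find
\[
\sum_\tau d_\tau^2\le\sum_\tau\big[(M_\tau-\kappa)_+^2+(\kappa-m_\tau)_+^2\big]
\le2C_1\sum_\tau(M_\tau-m_\tau)\,d_\tau .
\]
Two applications of the Cauchy--Schwarz inequality give
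\begin{equation}\label{poin}
\sum_\tau d_\tau^2\le4C_1^2\sum_\tau(M_\tau-m_\tau)^2
\le4C_1^2\,T\sum_{t=0}^{T-1}\sum_s\big(g_{\pi s}(t+1)-g_s(t)\big)^2 .
\end{equation}

\subsection{The entropy balance}

Since $f_{\pi s}(t+1)=f^*_s(t)$ and $w_{\pi s}=w_s$,
\[
\sqrt{w_s}\,\big|g_{\pi s}(t+1)-g_s(t)\big|
\le\Big|\sqrt{f^\eq_{\pi s}}-\sqrt{f_{\pi s}}\Big|(t+1)+\Big|\sqrt{f^*_s}-\sqrt{f^\eq_s}\Big|(t).
\]
Let $w_{\min}$ be the least weight. By (\ref{hell}), (C) and (\ref{Hth}), the double sum in (\ref{poin}) is at most
\begin{equation}\label{res}
\frac4{w_{\min}}\sum_{t=0}^TE(t)\le\frac{4}{\sigma w_{\min}}\,\big[H(0)-H(T+1)\big].
\end{equation}

Take the Euclidean norm over all slots at $t=0$. The vectors $\sqrt f$ and $\sqrt{\bar\rho w}$ have the same norm, and $\kappa\ge0$. Therefore
\[
\|\kappa\sqrt w-\sqrt{\bar\rho w}\|=\big|\,\|\kappa\sqrt w\|-\|\sqrt f\|\,\big|\le\|\sqrt f-\kappa\sqrt w\| .
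\]
It follows that
\[
Y(0)\le4\|\sqrt f-\kappa\sqrt w\|^2\le8E(0)+8\sum_\tau d_\tau^2 .
\]
Together with (\ref{Hth}), (\ref{poin}) and (\ref{res}), this proves (\ref{eep}). Summing (\ref{eep}) over $t$ gives (\ref{int}).

\subsection{Exponential decay}

Put $\eta(y)=y\ln y-y+1$ and $y_s=f_s/(\bar\rho w_s)$, so that $H=\bar\rho\sum_sw_s\eta(y_s)$. Since $\eta(y)\ge y-e+1$ and $H$ is nonincreasing, we have $y_s\le e+H(0)/(\bar\rho w_{\min})$ at all times.

The ratio $\eta(y)/(\sqrt y-1)^2$ extends continuously to $[0,\infty)$ and is asymptotic to $\ln y$. It is therefore at most $C\ln(e+y)$, and we obtain
\[
H(t)\le C\Lambda\,Y(t).
\]
Now (\ref{eep}) gives $H(t+4L+1)\le(1-a)H(t)$ with $a=\sigma/(CP^2L\Lambda)$, and we may take $a\le1/2$. Iteration and the monotonicity of $H$ yield (\ref{exp}).

There are at most $3q|\Omega|$ slots, so conservation of mass gives $y_s\le C|\Omega|$. Hence $H(0)=\sum_sf_s\ln y_s\le C\bar\rho\,|\Omega|\ln(1+|\Omega|)$, which gives the stated bound on $\Lambda$.

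Finally, $2H(0)/\bar\rho\le e^{2\Lambda}$. By (\ref{exp}), $H(t_*)\le\bar\rho$ at some time $t_*\le CP^2L^2\Lambda^2/\sigma$. Restarting at $t_*$, where the logarithmic factor is less than $2$, gives (\ref{late}). \qed

\section{Examples}\label{ex}

\subsection{Boxes and cubes}

Let $\Omega$ be a rectangular box. Let $\mu$ and $\mu_\gamma$ be the densities of $X$ in $\Omega$ and in $\gamma$. The Efron--Stein inequality \cite{ES} bounds the variance of a function of independent coordinates by the sum of its mean variances in the separate coordinates. For the indicator of $X$ it reads
\[
|\Omega|\,\mu(1-\mu)\le\sum_{\gamma\ {\rm axial}}|\gamma|\,\mu_\gamma(1-\mu_\gamma).
\]
Since $\frac12\min(\mu,1-\mu)\le\mu(1-\mu)\le\min(\mu,1-\mu)$, we get $P\le2$ for every aspect ratio.

Now let $\Omega=\{1,\dots,\ell\}^D$ with $\ell\ge2$, and take D2Q9, D3Q19 or D3Q27. Then $L=\ell+1$. A face node $(0,y_2,\dots,y_D)$, $1\le y_\alpha\le\ell$, is an end of an axial chord with $\ell$ nodes. It is also an end of a shorter chord, of direction $e_1+e_2$ if $y_2<\ell$, and of direction $e_1-e_2$ if $y_2=\ell$. So all face nodes are mixing without rest slots.

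With rest slots at edges and corners only, the entropic scheme with $\beta\ge1/2$ therefore satisfies, for all data,
\[
H(t)\le2H(0)\exp\Big(-\frac{c_0\,\nu\,t}{L^2\ln L}\Big).
\]

\subsection{Curved domains and obstacles}

Let $O\subset\mathbb R^D$ be a bounded connected open set that is a union of open balls of one radius $r$. Every bounded $C^2$ domain, with or without obstacles, is of this type. Let $\Omega=\Z^D\cap RO$, with $R$ large. Clearly $L\le CR$, and we show that $P\le C$. In this subsection the constants also depend on $O$.

Put $r'=r\sqrt{1-1/(2D)}$. The points at distance at least $r-r'$ from the complement of $O$ form a compact set. Cover it by finitely many open coordinate cubes contained in $O$, with connected union. The lattice points of these cubes, dilated by $R$, form the {\it core} $\Omega_0$.

Each $x\in O$ lies in a ball of radius $r$ contained in $O$, with some centre $z$. Take the coordinate line through $x$ in the direction of the largest component of $x-z$. It passes within $r\sqrt{1-1/D}$ of $z$, so it cuts the concentric ball of radius $r'$ in a segment of length at least $r\sqrt{2/D}$. Consequently every fluid node lies on an axial chord with at least $c_0R$ core nodes.

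Given $X$, let $S$ be the sum on the right of (\ref{P}). If $S\ge\epsilon R^D$, with a small fixed $\epsilon$, then (\ref{P}) holds with $P=C/\epsilon$. Suppose that $S<\epsilon R^D$. By the result for boxes, each cube of the core has at most $2S$ nodes in its minority. Overlapping cubes share more than $4S$ nodes, so all cubes have the same majority, say $\Omega\setminus X$. Thus $|X\cap\Omega_0|\le CS$.

On a chord with at least $c_0R$ core nodes, either $X$ is the minority, or $\gamma\setminus X$ is the minority and
\[
|\gamma\cap X|\le C|\gamma\cap\Omega_0|\le C\big(|\gamma\cap\Omega_0\cap X|+|\gamma\setminus X|\big).
\]
Summing over these chords gives $|X|\le CS$, as required.

\subsection{States that do not relax}

Neither hypothesis on the wall can be dropped. Take D2Q9 in a square without rest slots. Put all the mass in one slot with velocity $(1,1)$ on the main diagonal. At a fluid node this state is the only nonnegative one with its mass and momentum, so it is a local equilibrium. A corner node has a single slot and returns the mass unchanged. The beam bounces forever, and $H$ stays at a positive constant. Here (C) holds and (W) fails.

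With pure bounce-back, for which (C) fails at the wall, the same happens on every diagonal. So the $H$ theorem alone does not imply convergence to equilibrium.

\section{Slow shear modes}

We prove Theorem \ref{sharp} by linearizing about $f=w$.

\subsection{The linearized scheme}

Write $f=w(1+\delta h)$, and use the scalar product $\langle h,h'\rangle=\sum_sw_sh_sh'_s$. At fluid nodes, let $\Pi$ be the orthogonal projection onto the span of $1,c_1,\dots,c_D$, and let $\Pi^\perp=I-\Pi$.

Near $w$, the function $K(\cdot|f^\eq)$ is a positive definite quadratic form up to a cubic error. Hence $\alpha=2+O(\delta)$ whenever $f\ne f^\eq$. The collision (\ref{elb}) is therefore differentiable at $w$, with derivative $\Pi-(2\beta-1)\Pi^\perp$. The wall update is an orthogonal projection.

For any fixed finite number of steps, the solution thus equals $w(1+\delta h(t))+o(\delta)$, where $h(t)$ solves the linearized scheme. Each linear step lowers $\|h\|^2$ by at least $4\beta(1-\beta)\|\Pi^\perp h\|^2$. Consequently
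\begin{equation}\label{lin}
4\beta(1-\beta)\sum_{t\ge0}\|\Pi^\perp h(t)\|^2\le\|h(0)\|^2 .
\end{equation}

\subsection{A stationary flow at zero viscosity}

Define commuting operators on lattice functions by
\[
A_c\psi(x)=\tfrac12\big(\psi(x)+\psi(x+c)\big),\qquad A=\prod_{c\in V}A_c,\qquad A'_c=\prod_{c'\ne c}A_{c'} .
\]
The identity $A_c+A_{-c}=2A_cA_{-c}$ gives $A'_c+A'_{-c}=2A$. Put $G=\sum_cw_c\,c\,A'_c$ and $\Theta=\sum_cw_c\,c\otimes c$. The matrix $\Theta$ is positive definite.

Fix a nonzero $\varphi\in C_c^\infty((0,1)^D)$, and set $\psi(x)=\varphi((x-x_0)/\ell)$, where $x_0$ is the lowest corner of the cube. Define
\[
v=(G_2\psi,-G_1\psi,0,\dots,0),\qquad h^0_c=A'_c(c\cdot v).
\]
For large $\ell$, $h^0$ is supported on fluid nodes that have no wall neighbour.

At each node the mass of $h^0$ is $G\cdot v=0$, so $\bar\rho=1$. Pairing $c$ with $-c$ shows that its momentum is $\Theta Av$. Hence $(\Pi h^0)_c=c\cdot Av=A_ch^0_c$, that is,
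\begin{equation}\label{stat}
h^0_c(x+c)=(\Pi h^0-\Pi^\perp h^0)_c(x).
\end{equation}

Taylor's formula gives $G\psi=-\frac12\Theta\nabla\psi+O(\ell^{-2})$. Thus $\|h^0\|\ge\|\Pi h^0\|\ge c_0\ell^{D/2-1}$. The function $(\Pi^\perp h^0)_c=(I-A_c)h^0_c$ contains one more difference, so it is $O(\ell^{-2})$. We conclude that
\begin{equation}\label{small}
\|\Pi^\perp h^0\|\le C\ell^{-1}\|h^0\| .
\end{equation}

\subsection{The lifetime of the flow}

Take $h(0)=h^0$. The wall does not contribute to scalar products with $h^0$. By (\ref{stat}),
\[
\langle h(t+1),h^0\rangle=\langle h(t),h^0\rangle-2(1-\beta)\langle\Pi^\perp h(t),\Pi^\perp h^0\rangle .
\]
Sum over time, and use the Cauchy--Schwarz inequality with (\ref{lin}) and (\ref{small}). This gives
\[
\langle h(t),h^0\rangle\ge\|h^0\|^2\Big(1-\frac C\ell\sqrt{\frac{(1-\beta)\,t}{\beta}}\Big).
\]
Hence $\|h(t)\|\ge\frac34\|h^0\|$ for $t\le c_0\ell^2/(1-\beta)$. Since $H(t)=\frac12\delta^2\|h(t)\|^2+o(\delta^2)$ and $Y(t)=\frac14\delta^2\|h(t)\|^2+o(\delta^2)$, the theorem follows for small $\delta>0$. \qed

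\section{Outlook}

For the athermal entropic scheme with diffusive walls, the monotonicity of $H$ has been strengthened to global exponential stability on the viscous time scale. The proof of Theorem \ref{main} uses the collision only through (C). It therefore also covers limiters and multi-relaxation rules that contract the nonequilibrium entropy by a fixed factor.

Three matters are not settled here. First, we do not know whether the factor $\Lambda$ can be removed from (\ref{exp}); it is absent from (\ref{eep}), (\ref{int}) and (\ref{late}). Second, moving walls are not treated. Third, thermal models need a different statement. If energy is conserved and $0\in V$, then particles at rest with an arbitrary density profile form a stationary state, so some restriction on the data is unavoidable.

\begin{thebibliography}{99}

\bibitem{GK} A.N. Gorban, I.V. Karlin, Methods of nonlinear kinetics, arXiv:cond-mat/0306062.

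\bibitem{KGSB} I.V. Karlin, A.N. Gorban, S. Succi, V. Boffi, Maximum entropy principle for lattice kinetic equations, Phys. Rev. Lett. 81 (1998), 6.

\bibitem{KFO} I.V. Karlin, A. Ferrante, H.C. \"Ottinger, Perfect entropy functions of the lattice Boltzmann method, Europhys. Lett. 47 (1999), 182.

\bibitem{BYCW} B.M. Boghosian, J. Yepez, P.V. Coveney, A. Wagner, Entropic lattice Boltzmann methods, Proc. R. Soc. Lond. A 457 (2001), 717.

\bibitem{AKO} S. Ansumali, I.V. Karlin, H.C. \"Ottinger, Minimal entropic kinetic models for hydrodynamics, Europhys. Lett. 63 (2003), 798.

\bibitem{AK} S. Ansumali, I.V. Karlin, Kinetic boundary conditions in the lattice Boltzmann method, Phys. Rev. E 66 (2002), 026311.

\bibitem{JY} M. Junk, W.-A. Yong, Weighted $L^2$-stability of the lattice Boltzmann method, SIAM J. Numer. Anal. 47 (2009), 1651.

\bibitem{JYa} M. Junk, Z. Yang, Convergence of lattice Boltzmann methods for Navier--Stokes flows in periodic and bounded domains, Numer. Math. 112 (2009), 65.

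\bibitem{Zhao} J. Zhao, Mesh-uniform power stability of two-relaxation-time vector lattice Boltzmann schemes with reversible boundaries, arXiv:2608.30253.

\bibitem{AN} L. Arkeryd, A. Nouri, Boltzmann asymptotics with diffuse reflection boundary conditions, Monatsh. Math. 123 (1997), 285.

\bibitem{DV} L. Desvillettes, C. Villani, On the trend to global equilibrium for spatially inhomogeneous kinetic systems: the Boltzmann equation, Invent. Math. 159 (2005), 245.

\bibitem{Lee} D. Lee, Constructive trend to equilibrium for low-regularity Boltzmann and BGK equations, arXiv:2611.23902.

\bibitem{Tosh} G. Toshpulatov, Long time behavior of discrete velocity kinetic equations, arXiv:2508.03646.

\bibitem{BHR} M. Bessemoulin-Chatard, M. Herda, T. Rey, Hypocoercivity and diffusion limit of a finite volume scheme for linear kinetic equations, arXiv:1812.05967.

\bibitem{BLR} M. Bessemoulin-Chatard, T. Laidin, T. Rey, Discrete $H$-theorem for a finite volume discretization of a nonlinear kinetic system: application to hypocoercivity, arXiv:2511.13323.

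\bibitem{DHHM} H. Dietert, F. H\'erau, H. Hutridurga, C. Mouhot, Quantitative geometric control in linear kinetic theory, arXiv:2209.09340.

\bibitem{Ch} J. Cheeger, A lower bound for the smallest eigenvalue of the Laplacian, in: Problems in Analysis, Princeton University Press, 1970, 195.

\bibitem{Cs} I. Csisz\'ar, $I$-divergence geometry of probability distributions and minimization problems, Ann. Probab. 3 (1975), 146.

\bibitem{ES} B. Efron, C. Stein, The jackknife estimate of variance, Ann. Statist. 9 (1981), 586.

\end{thebibliography}

\end{document}
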